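\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Grk}{\Gr^{\geq 0}_{k,n}}
\newcommand{\Amp}{\mathcal{A}_{n,k,2}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tw}[1]{\langle #1\rangle}

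\title[The $m=2$ amplituhedron and the hypersimplex via angles]
{The $m=2$ amplituhedron and the hypersimplex via angles:\\
{\small A short proof of T-duality for tilings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hypersimplex $\Delta_{k+1,n}$ and the amplituhedron $\Amp(Z)$ are both images of positive Grassmannians, and both can be tiled by images of positroid cells. Parisi, Sherman-Bennett and Williams proved that T-duality matches the tilings of $\Delta_{k+1,n}$ with the collections that tile $\Amp(Z)$ for every $Z$. In this paper we give a short proof of their theorem by constructing a map between the two spaces. A generic point of the amplituhedron determines $n$ vectors in a plane, and the angles between consecutive vectors, divided by $\pi$, form a point of the hypersimplex. We show that each open tile of the amplituhedron is the preimage of its T-dual tile under this map, and that every interior point of the hypersimplex is attained for some $Z$. The theorem follows from these two facts. We also recover the classification of tiles, the sign-flip description of $\Amp(Z)$, and the Eulerian count of its chambers.
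\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{positive Grassmannian} $\Grk$ consists of the $k$-planes in $\R^n$ with nonnegative Pl\"ucker coordinates. Postnikov \cite{Pos} decomposed it into \emph{positroid cells} $S_\sigma$, labeled by decorated permutations $\sigma$. We are concerned with two of its images. The \emph{moment map} $\mu$ takes $\Gr^{\geq0}_{k+1,n}$ onto the \emph{hypersimplex} $\Delta_{k+1,n}$, a polytope of dimension $n-1$. The map $\tilde Z$ defined by an $n\times(k+2)$ matrix $Z$ with positive maximal minors takes $\Grk$ onto the \emph{amplituhedron} $\Amp(Z)$, of dimension $2k$. Arkani-Hamed and Trnka \cite{AT} introduced amplituhedra in order to compute scattering amplitudes by cutting them into images of cells.

\begin{definition}\label{def:tiling}
Let $\phi$ map a positive Grassmannian continuously onto a space $X$ of dimension $d$. If $S$ is a $d$-dimensional positroid cell on which $\phi$ is injective, then $\overline{\phi(S)}$ is a \emph{positroid tile}. A set of cells gives a \emph{positroid tiling} of $X$ if each cell gives a tile, the images $\phi(S)$ of distinct cells are disjoint, and the tiles cover $X$.
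\end{definition}

Write $\Gamma_\sigma$ and $Z_\sigma$ for the closures of the images of $S_\sigma$ under $\mu$ and $\tilde Z$. \emph{T-duality} sends a loopless decorated permutation $\sigma=\sigma_1\dots\sigma_n$ to $\hat\sigma=\sigma_n\sigma_1\dots\sigma_{n-1}$. The following statement was conjectured by {\L}ukowski, Parisi and Williams \cite[Conjecture 6.9]{LPW}, who proved it for the tilings produced by a BCFW-type recursion. It was proved in general by Parisi, Sherman-Bennett and Williams \cite[Theorem 11.6]{PSW}.

\begin{theorem}[T-duality for tilings]\label{thm:main}
Let $1\le k\le n-2$, and let $\mathcal C$ be a set of loopless decorated permutations of type $(k+1,n)$. Then $\{\Gamma_\sigma\}_{\sigma\in\mathcal C}$ is a positroid tiling of $\Delta_{k+1,n}$ if and only if $\{Z_{\hat\sigma}\}_{\sigma\in\mathcal C}$ is a positroid tiling of $\Amp(Z)$ for all $Z\in\Mat^{>0}_{n,k+2}$.
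\end{theorem}

Looplessness is no restriction, since a loop at $j$ forces $x_j=0$ on $\Gamma_\sigma$. For $k=0$ each side has a single tile and there is nothing to prove.

The proof in \cite{PSW}, which is the only one we know of, studies the two spaces separately. It finds inequalities for the tiles on each side using matchings of plabic graphs, and inverts $\tilde Z$ on a tile by a determinantal computation. It then cuts the two spaces into simplices and sign chambers, and matches these pieces by an analysis of sorted collections and a parity argument. Finally it realizes each chamber by deforming a totally nonnegative matrix.

In this paper we replace these steps by one map. Given $Y\in\Gr_{k,k+2}$, project the rows of $Z$ to the plane $Y^\perp$, and let $\pi x_j$ be the angle between the $j$th and $(j+1)$st projections, with a sign twist at $j=n$. For generic $Y\in\Amp(Z)$ the projections turn steadily through $k+1$ half-turns, so $\alpha(Y):=(x_1,\dots,x_n)$ lies in $\Delta_{k+1,n}$. We prove two facts about this \emph{angle map}.
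\begin{itemize}
\item For every tile $\Gamma_\sigma$ and every $Z$, we have $\tilde Z(S_{\hat\sigma})=\alpha^{-1}(\mu(S_\sigma))$ (Theorem~\ref{thm:preimage}).
\item Every interior point of $\Delta_{k+1,n}$ equals $\alpha(Y)$ for some $Z$ and $Y$ (Lemma~\ref{lem:onto}).
\end{itemize}
The first is an induction on $n$ whose main step is the linear relation among three vectors in a plane. The second is de Moivre's formula together with a Vandermonde determinant. Theorem~\ref{thm:main} then holds because preimages respect intersections and unions. Table~\ref{tab:dict} summarizes the correspondence.

\begin{table}[ht]
\caption{The hypersimplex and the amplituhedron under the angle map.}\label{tab:dict}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
\hline\hline
The hypersimplex $\Delta_{k+1,n}$ & The amplituhedron $\Amp(Z)$\\
\hline
coordinate $x_j$ & angle $\pi x_j$ from $z_j$ to $z_{j+1}$\\
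$x_1+\dots+x_n=k+1$ & $k+1$ half-turns in total\\
$x_a+\dots+x_{b-1}\in\Z$ & $\tw{Yab}=0$\\
white fork, $x_{n-1}+x_n<1$ & $z_n$ occurs in no relation\\
black fork, $x_{n-1}+x_n>1$ & positive relation among $z_{n-1},z_n,z_{n+1}$\\
open tile $\Gamma^\circ_\sigma$ & open tile $Z^\circ_{\hat\sigma}=\alpha^{-1}(\Gamma^\circ_\sigma)$\\
\hline
\end{tabular}
\end{table}

We use no result of \cite{PSW} or \cite{LPW}. The outside inputs are basic facts about positroid cells and the Gantmacher--Krein inequalities, all stated in Section~\ref{sec:background} and Appendix~\ref{app}, together with invariance of domain.

Several ingredients have appeared before. The planar projection and its winding number are due to Arkani-Hamed, Thomas and Trnka \cite{ATT}; see also \cite{KW,BL} and \cite[Section 8]{Gal2}. Hypersimplex tiles were identified with plabic trees in \cite[Section 3]{LPW}. The two moves in our induction are versions of the inverse soft factors of \cite{ABCGPT} and of the moves in the $m=2$ recursions of \cite{KWZ,BH,LPW}, and an ear is also removed inductively in \cite[Section 11.1]{PSW}. Our three-term relations are the rows of the twistor coordinate matrix of \cite[Section 4]{PSW}. Sine weights and trigonometric moment curves occur in \cite{Gal1,Karp}. The closest precursor of the angle map is the ordering of planar vectors by a permutation in \cite[Section 11.2]{PSW}; see also the cyclic orders of \cite{PSTW}. What is new here is to use the individual angles as coordinates on the hypersimplex, and to build the proof on that.

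The paper is organized as follows. Section~\ref{sec:background} fixes notation. Section~\ref{sec:angle} introduces the angle map, and Section~\ref{sec:tiles} describes the tiles on both sides. In Section~\ref{sec:tilings} we prove Theorem~\ref{thm:main}. Section~\ref{sec:flips} derives two further results of \cite{PSW}. Appendix~\ref{app} states the facts we need about plabic graphs and bridges.

\section{The positive Grassmannian, the two maps, and T-duality}\label{sec:background}

\subsection{Positroid cells}
We represent a point of $\Gr_{k,n}$ by a $k\times n$ matrix $C$, with columns $c_1,\dots,c_n$ and maximal minors $p_J(C)$. A \emph{basis} of $C$ is a set $J$ with $p_J(C)\neq0$. Extend the columns to all integer indices by $c_{j+n}=(-1)^{k-1}c_j$, and put
\[
f_C(j):=\min\{l\geq j \mid c_j\in\spn(c_{j+1},\dots,c_l)\}.
\]
Then $f=f_C$ is a \emph{bounded affine permutation of type $(k,n)$}: a bijection of $\Z$ with $f(j+n)=f(j)+n$, $j\le f(j)\le j+n$, and $\sum_{j=1}^n(f(j)-j)=kn$. Reducing $f$ modulo $n$ gives a \emph{decorated permutation} $\sigma$, in which a fixed point is marked as a \emph{loop} $\underline j$ if $f(j)=j$ and as a \emph{coloop} $\overline j$ if $f(j)=j+n$. We call $f$ the \emph{lift} of $\sigma$.

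We use the following standard facts \cite{Pos,KLS,Lam}. For each $f$ of type $(k,n)$, the positroid cell $S_\sigma=S_f:=\{C\in\Grk\mid f_C=f\}$ is an open ball of dimension $k(n-k)-\inv(f)$, where $\inv(f)$ counts the pairs $j<l$ with $j\in[n]$ and $f(j)>f(l)$. The cell $\Gr^{>0}_{k,n}$, where all $p_J$ are positive, is dense in $\Grk$. Rescaling columns by positive numbers preserves each cell. The \emph{rotation} $(c_1,\dots,c_n)\mapsto(c_2,\dots,c_{n+1})$ maps $S_f$ onto the cell of $j\mapsto f(j+1)-1$.

Let $\var(v)$ be the number of sign changes of a real sequence $v$, with zeros ignored.

\begin{theorem}[Gantmacher--Krein {\cite[Chapter V]{GK}}; see {\cite[Section 3]{KW}}]\label{thm:GK}
Let $V\in\Grk$, and let $v\in\R^n$ have no zero entry. If $v\in V$, then $\var(v)\le k-1$. If $v\perp V$, then $\var(v)\ge k$.
\end{theorem}

\subsection{The hypersimplex and the amplituhedron}
For $I\subseteq[n]$, let $e_I$ be its indicator vector and let $x_I:=\sum_{j\in I}x_j$. The hypersimplex is $\Delta_{k+1,n}:=\{x\in[0,1]^n\mid x_{[n]}=k+1\}$, with relative interior $\Delta^\circ_{k+1,n}$. The moment map on $\Gr^{\geq0}_{k+1,n}$ is
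\[
\mu(D):=\frac{\sum_I p_I(D)^2\,e_I}{\sum_I p_I(D)^2}\in\Delta_{k+1,n}.
\]
We put $\Gamma^\circ_\sigma:=\mu(S_\sigma)$, so that $\Gamma_\sigma$ is its closure.

Let $\Mat^{>0}_{n,k+2}$ be the set of $n\times(k+2)$ matrices with positive maximal minors. For $Z$ in this set and $C\in\Grk$, the matrix $CZ$ has rank $k$ \cite{AT}, and $\tilde Z(C)\in\Gr_{k,k+2}$ is its row span. We put $\Amp(Z):=\tilde Z(\Grk)$ and $Z^\circ_\sigma:=\tilde Z(S_\sigma)$, so that $Z_\sigma$ is the closure of $Z^\circ_\sigma$.

Let $Z_1,\dots,Z_n$ be the rows of $Z$, and set $Z_{n+1}:=(-1)^{k+1}Z_1$. For $Y\in\Gr_{k,k+2}$, the \emph{twistor coordinate} $\tw{Yab}$ is the determinant whose rows are a basis of $Y$ followed by $Z_a$ and $Z_b$. These numbers are defined up to a common nonzero factor. For $Y=CZ$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\tw{Yab}=\sum_{J=\{j_1<\dots<j_k\}}p_J(C)\,\det(Z_{j_1},\dots,Z_{j_k},Z_a,Z_b).
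\end{equation}

\begin{definition}[Generic points]
A point $x\in\Delta_{k+1,n}$ is \emph{generic} if $x_{[a,b-1]}\notin\Z$ for all $1\le a<b\le n$. Equivalently, $x_I\notin\Z$ for every nonempty proper cyclic interval $I$. A point $Y\in\Gr_{k,k+2}$ is \emph{generic} if $\tw{Yab}\ne0$ for all $1\le a<b\le n$.
\end{definition}

Generic points are dense in $\Delta_{k+1,n}$ and in $\Gr_{k,k+2}$. They are also dense in $\Amp(Z)$. Indeed, \eqref{eq:CB} is a nonzero polynomial in the entries of $C$, and $\Gr^{>0}_{k,n}$ is open in $\Gr_{k,n}$ and dense in $\Grk$.

\subsection{T-duality}
Let $\sigma$ be loopless of type $(k+1,n)$, with lift $f$. Its \emph{T-dual} $\hat\sigma$ has lift $\hat f(j):=f(j-1)$. Thus $\hat\sigma=\sigma_n\sigma_1\dots\sigma_{n-1}$ has type $(k,n)$ and no coloops. T-duality commutes with rotation. Since $\inv(\hat f)=\inv(f)$, we have
\begin{equation}\label{eq:dim}
\dim S_\sigma-(n-1)=\dim S_{\hat\sigma}-2k.
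\end{equation}
For any bounded affine permutation $f$ and $a\le b\le a+n$, let $r_f(a,b)$ be the rank of columns $a,\dots,b-1$ of a point of $S_f$. Adding these columns one at a time from the right shows that
\begin{equation}\label{eq:rank}
r_f(a,b)=\#\{j\mid a\le j<b\le f(j)\}.
\end{equation}
If $f$ is loopless and $a<b$, then $j=b-1$ is always counted here, and so
\begin{equation}\label{eq:rankdual}
r_{\hat f}(a+1,b)=r_f(a,b)-1.
\end{equation}

\section{The angle map of $\Amp$}\label{sec:angle}

In this section we define the angle map and show that, as $Z$ varies, it reaches every interior point of the hypersimplex. Fix $1\le k\le n-2$. For $x\in\R^n$, define the unit complex numbers
\[
u_j(x):=\exp\bigl(\pi\ii\,(x_1+\dots+x_{j-1})\bigr),\qquad 1\le j\le n+1.
\]

Given $Y\in\Gr_{k,k+2}$, let $z_j$ be the orthogonal projection of $Z_j$ to the plane $Y^\perp$. Up to a common nonzero factor, $\tw{Yab}=\det(z_a,z_b)$. The rows of $CZ$ lie in $Y$ exactly when their projections vanish, so for $C=(C_{lj})\in\Grk$ we have
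\begin{equation}\label{eq:fiber}
\tilde Z(C)=Y\iff \sum_{j=1}^n C_{lj}\,z_j=0\ \text{ for all } l\in[k].
\end{equation}

\begin{definition}[The angle map]\label{def:angle}
Suppose that the $n$ numbers $\tw{Y\,j\,j{+}1}$, $j\in[n]$, are nonzero and have the same sign. Let $\pi x_j\in(0,\pi)$ be the angle between $z_j$ and $z_{j+1}$, and set $\alpha(Y):=(x_1,\dots,x_n)$. Let $\W(Z)$ be the set of such $Y$ for which $x_{[n]}=k+1$. The \emph{angle map} is the continuous map
\[
\alpha:\W(Z)\to\Delta^\circ_{k+1,n}.
\]
\end{definition}

Under the sign hypothesis of this definition, we can identify $Y^\perp$ isometrically with $\C$ so that $z_j=|z_j|\,u_j(x)$ for all $j\le n+1$. Since $z_{n+1}=\pm z_1$, the sum $x_{[n]}$ is an integer. It is therefore locally constant, and $\W(Z)$ is open. Up to a common nonzero factor,
\begin{equation}\label{eq:sine}
\tw{Yab}=|z_a||z_b|\sin(\pi x_{[a,b-1]})\qquad(a<b).
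\end{equation}
In particular, $Y\in\W(Z)$ is generic if and only if $\alpha(Y)$ is generic.

\begin{lemma}[Winding]\label{lem:wind}
The set $\W(Z)$ contains every generic point of $\Amp(Z)$. It also contains $Z^\circ_{\hat\sigma}$ for every $\sigma$ of type $(k+1,n)$ without fixed points.
\end{lemma}

\begin{proof}
Let $Y=CZ$, where all $p_J(C)\geq0$. Take $(a,b)=(j,j+1)$ in \eqref{eq:CB}. The determinant there is positive if $J$ avoids $j$ and $j+1$ modulo $n$, and zero otherwise. (For $j=n$, the sign in $Z_{n+1}$ cancels the sign of moving $Z_1$ to the front.) So $\tw{Y\,j\,j{+}1}\geq0$, and the inequality is strict if $Y$ is generic. It is also strict if $C\in S_{\hat\sigma}$. Indeed, $j$ is not a coloop of $\sigma$, so its lift $f$ has $r_f(j+1,j+n)=k+1$. By \eqref{eq:rankdual}, the columns of $C$ other than $j$ and $j+1$ have rank $k$, so some basis avoids both.

It remains to show that $x=\alpha(Y)$ has sum $k+1$. Choose a linear functional $\ell$ on $Y^\perp$ that vanishes at no $z_j$, and let $v_j:=\ell(z_j)$. The vector $v=(v_1,\dots,v_n)$ lies in the column span of $Z$, and it is orthogonal to the rows of $C$ by \eqref{eq:fiber}. Theorem~\ref{thm:GK} gives $k\le\var(v)\le k+1$. Appending $v_{n+1}=(-1)^{k+1}v_1$ adds at most one sign change and makes the total congruent to $k+1$ modulo $2$. So $(v_1,\dots,v_{n+1})$ has exactly $k+1$ sign changes. On the other hand, the $z_j$ make $x_{[n]}$ half-turns in steps smaller than a half-turn, so they cross the line $\ker\ell$ in exactly $x_{[n]}$ of these steps.
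\end{proof}

\begin{lemma}[All angles occur]\label{lem:onto}
For every $x\in\Delta^\circ_{k+1,n}$ there are $Z\in\Mat^{>0}_{n,k+2}$ and $Y\in\W(Z)$ with $\alpha(Y)=x$.
\end{lemma}

\begin{proof}
Put $\varphi_j:=\pi(x_1+\dots+x_{j-1})/(k+1)$, so that $0=\varphi_1<\dots<\varphi_n<\pi$. Choose a basis $P_1,\dots,P_{k+2}$ of the real forms of degree $k+1$ in two variables $p,q$ such that $P_1+\ii P_2=(p+\ii q)^{k+1}$. Let
\[
Z_j:=(P_1,\dots,P_{k+2})(\cos\varphi_j,\sin\varphi_j).
\]
By the Vandermonde formula, the minor of $Z$ on rows $J$ is a fixed nonzero constant times $\prod_{a<b\text{ in }J}\sin(\varphi_b-\varphi_a)>0$. After negating $P_{k+2}$ if necessary, $Z\in\Mat^{>0}_{n,k+2}$. Let $Y$ be spanned by the last $k$ coordinate vectors. Then $z_j=(\cos\varphi_j+\ii\sin\varphi_j)^{k+1}=u_j(x)$ for $j\le n$, and $z_{n+1}=(-1)^{k+1}=u_{n+1}(x)$.
\end{proof}

\section{Positroid tiles of $\Delta_{k+1,n}$ and $\Amp$}\label{sec:tiles}

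In this section we show that the tiles on both sides are indexed by trees and obey the same recursion. The inductions pass through the case $k=0$, where $S_{\hat\sigma}$ is a single point, the empty matrix.

\subsection{Trees and forks}

\begin{definition}[Tree permutations]
A \emph{tree permutation} of $[n]$, for $n\geq2$, is the trip permutation of a plabic tree whose internal vertices are all trivalent (see Appendix~\ref{app}). For $n=2$ the tree is a single edge and the permutation is $21$.
\end{definition}

For $n\geq3$, such a tree has a \emph{fork}: an internal vertex adjacent to two consecutive boundary vertices. After a rotation, these are $n-1$ and $n$. Set $\epsilon=0$ if the fork is white and $\epsilon=1$ if it is black. Replacing the fork and its two leaves by one leaf $n-1$ gives a smaller tree, with trip permutation $\rho$. Conversely, a fork of either color can be attached to any tree in this way. Let $s$ be the transposition of $n-1$ and $n$. Following trips through the fork gives
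\begin{equation}\label{eq:fork}
\sigma=\begin{cases}
\rho_1\dots\rho_{n-2}\ n\ \rho_{n-1}&\text{if }\epsilon=0,\\
s(\rho_1)\dots s(\rho_{n-1})\ (n-1)&\text{if }\epsilon=1.
\end{cases}
\end{equation}
By induction, tree permutations have no fixed points.

\begin{lemma}[Cells of trees]\label{lem:cells}
Let $\sigma$, $\rho$, $\epsilon$ be as in \eqref{eq:fork}, with $\sigma$ of type $(k+1,n)$. Then $\rho$ has type $(k+1-\epsilon,n-1)$. The matrices below parametrize $D\in S_\sigma$ and $C\in S_{\hat\sigma}$ bijectively by $D'\in S_\rho$, $C'\in S_{\hat\rho}$, and positive numbers $t,a,b$. Here $d'_{n-1}$ is the last column of $D'$.
\begin{align*}
\epsilon=0:&& D&=\begin{pmatrix}D'&t\,d'_{n-1}\end{pmatrix},&
C&=\begin{pmatrix}C'&0\end{pmatrix};\\
\epsilon=1:&& D&=\begin{pmatrix}D'&0\\ 0\ \cdots\ 0\ \ t&1\end{pmatrix},&
C&=\begin{pmatrix}C'&0\\ (-1)^{k-1}b\ \ 0\ \cdots\ 0\ \ a&1\end{pmatrix}.
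\end{align*}
In particular, $\dim S_\sigma=n-1$ and $\dim S_{\hat\sigma}=2k$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:bridge}, using that $\rho$ has no fixed points.

Let $\epsilon=0$. The lift $f$ of $\rho\,\underline n$ has $f(n-1)>n=f(n)$, and $fs_{n-1}$ is the lift of $\sigma$. This gives $D$. Since $\hat\sigma=\hat\rho\,\underline n$, we get $C$ by appending a zero column.

Let $\epsilon=1$. The lift $f$ of $\rho\,\overline n$ has $f^{-1}(n-1)>0=f^{-1}(n)$, and $s_{n-1}f$ is the lift of $\sigma$. This gives $D$. Next let $g$ be the lift of $\hat\rho\,\overline n=\rho_{n-1}\rho_1\dots\rho_{n-2}\,\overline n$. Again $g^{-1}(n-1)>0=g^{-1}(n)$, so adding $a$ times column $n$ to column $n-1$ takes us to the cell of $h:=s_{n-1}g$. Now $h(n)=2n-1>n+\rho_{n-1}=h(n+1)$, so adding $b$ times column $n$ to column $n+1$ takes us to the cell of $hs_n$. The resulting matrix is $C$. Modulo $n$, the permutation $hs_n$ is $(n-1)\,s(\rho_1)\dots s(\rho_{n-1})=\hat\sigma$. The decorations also agree: both have type $(k,n)$, so they have equally many coloops, namely none.

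The dimensions follow by induction from the case $n=2$, where $D=(1\ \ t)$.
\end{proof}

The next lemma is contained in \cite[Section 3]{LPW} for the hypersimplex and in \cite[Section 4]{PSW} for the amplituhedron. Our proof is a variant of the latter.

\begin{lemma}[Tiles come from trees]\label{lem:trees}
Let $\sigma$ be loopless of type $(k+1,n)$. If $\Gamma_\sigma$ is a tile, or if $Z_{\hat\sigma}$ is a tile for some $Z$, then $\sigma$ is a tree permutation.
\end{lemma}

\begin{proof}
In both cases $\dim S_\sigma=n-1$, by \eqref{eq:dim}. So a reduced plabic graph $G$ for $\sigma$ has $n$ faces (Theorem~\ref{thm:plabic}). If $G$ is connected, then it is a tree by Euler's formula. We can make it trivalent without changing its trips, and we are done.

Suppose that $G$ is disconnected. By planarity, the boundary vertices of some component form a proper cyclic interval. Hence $\sigma$ preserves an interval $[a,b-1]$ with $1\le a<b\le n$. For $j$ in this interval, the lift $f$ satisfies $f(j)\geq b$ if and only if $f(j)\geq a+n$. So \eqref{eq:rank} gives
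\[
r_f(a,b)+r_f(b,a+n)=r_f(a,a+n)=k+1.
\]
It follows that every basis of $D\in S_\sigma$ has exactly $r_f(a,b)$ elements in $[a,b-1]$, so $x_{[a,b-1]}$ is constant on $\Gamma^\circ_\sigma$. By \eqref{eq:rankdual}, it also follows that the columns of $C\in S_{\hat\sigma}$ other than $a$ and $b$ have rank at most $k-1$. Then $\tw{Yab}=0$ on $Z^\circ_{\hat\sigma}$, by \eqref{eq:CB}. Thus neither $\Gamma^\circ_\sigma$ nor $Z^\circ_{\hat\sigma}$ contains a generic point. But by invariance of domain, the one that gives a tile is open in the hyperplane $x_{[n]}=k+1$ or in $\Gr_{k,k+2}$, respectively. This is a contradiction.
\end{proof}

\subsection{Tiles of the hypersimplex}
Define $m_\epsilon:\R^n\to\R^{n-1}$ by
\[
m_\epsilon(x):=(x_1,\dots,x_{n-2},\ x_{n-1}+x_n-\epsilon).
\]

\begin{proposition}[Recursion for hypersimplex tiles]\label{prop:hyp}
If $\sigma$ is a tree permutation of type $(k+1,n)$, then $\mu$ is injective on $S_\sigma$ and $\Gamma^\circ_\sigma\subseteq\Delta^\circ_{k+1,n}$. We have $\Gamma^\circ_{21}=\Delta^\circ_{1,2}$, and in the setting of \eqref{eq:fork},
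\begin{equation}\label{eq:rec}
\Gamma^\circ_\sigma=\{x\in(0,1)^n\mid m_\epsilon(x)\in\Gamma^\circ_\rho\}.
\end{equation}
\end{proposition}

\begin{proof}
The case $n=2$ is immediate. Since $\mu$ commutes with rotation, we may argue by induction using Lemma~\ref{lem:cells}. Let $s$ act on $\R^n$ by swapping the last two coordinates. Each basis $B$ of $D'$ gives a minor $p_B(D')$ of $D$, on the set with indicator vector $(e_B,\epsilon)$. If $s$ moves this vector, then $B$ also gives a minor $t\,p_B(D')$, on the set with indicator vector $s(e_B,\epsilon)$. All other minors of $D$ vanish.

So $B$ contributes total weight $(1+t^2)p_B(D')^2$ to $\mu(D)$ if $s$ moves $(e_B,\epsilon)$, and $p_B(D')^2$ otherwise. These weights are proportional to $p_B(D'')^2$, where $D''$ is $D'$ with its last column multiplied by $(1+t^2)^{1/2-\epsilon}$. With $\tau:=t^2/(1+t^2)$ and $y:=\mu(D'')$, we get
\[
\mu(D)=(1-\tau)\,(y,\epsilon)+\tau\,s(y,\epsilon).
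\]
The map $(D',t)\mapsto(D'',\tau)$ is a bijection onto $S_\rho\times(0,1)$. By induction $y$ determines $D''$ and lies in $(0,1)^{n-1}$. As $\tau$ runs over $(0,1)$, the point $\mu(D)$ runs once over the open segment $m_\epsilon^{-1}(y)\cap(0,1)^n$. This proves injectivity and \eqref{eq:rec}.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $x\in\Delta_{k+1,n}$ be generic.
\begin{enumerate}
\item If $\sigma$ is a tree permutation and $x\in\Gamma_\sigma$, then $x\in\Gamma^\circ_\sigma$.
\item There is a tree permutation $\sigma$ with $x\in\Gamma^\circ_\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:rec} and induction, $\Gamma^\circ_\sigma$ is cut out of the hyperplane $x_{[n]}=k+1$ by strict inequalities between integers and sums $x_I$ over proper cyclic intervals. This gives (1). Part (2) is clear for $n=2$. For $n\geq3$, let $\epsilon:=\lfloor x_{n-1}+x_n\rfloor$. Then $m_\epsilon(x)$ is a generic point of $\Delta_{k+1-\epsilon,n-1}$, so by induction it lies in some $\Gamma^\circ_\rho$. Attach a fork of color $\epsilon$ and apply \eqref{eq:rec}.
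\end{proof}

\subsection{Tiles of the amplituhedron}
We now find the recursion \eqref{eq:rec} on the other side. In the next statement we do not assume $x_j<1$, because this bound need not survive the merging of two angles.

\begin{proposition}[Angles and T-dual cells]\label{prop:key}
Let $\sigma$ be a tree permutation of type $(k+1,n)$, and let $x\in\R^n_{>0}$ have sum $k+1$. The equation
\begin{equation}\label{eq:key}
\sum_{j=1}^n u_j(x)\,c_j=0\quad\text{in }\C^k
\end{equation}
has exactly one solution $C\in S_{\hat\sigma}$ if $x\in\Gamma^\circ_\sigma$, and no solution otherwise.
\end{proposition}

\begin{proof}
For $n=2$, the cell is a point, the equation is empty, and $x\in\Gamma^\circ_{21}$. Let $n\geq3$ and write $u_j=u_j(x)$. Since $u_{n+1}c_{n+1}=u_1c_1$, rotating $x$ and $C$ together only divides \eqref{eq:key} by $u_2$. So we may assume we are in the setting of Lemma~\ref{lem:cells}. Put $y:=m_\epsilon(x)$. It has sum $k+1-\epsilon$, and $u_j(y)=u_j$ for $j\le n-1$.

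\textbf{Case I: $\epsilon=0$.} Here $y\in\R^{n-1}_{>0}$, and \eqref{eq:key} is the same equation for $C'$ and $y$. By induction it has one solution if $y\in\Gamma^\circ_\rho$, and none otherwise. If $y\in\Gamma^\circ_\rho$, then $x\in(0,1)^n$ automatically. So the claim follows from \eqref{eq:rec}.

\textbf{Case II: $\epsilon=1$.} Here \eqref{eq:key} consists of the equation for $C'$ and $y$, together with the last row
\begin{equation}\label{eq:three}
a\,u_{n-1}+u_n+b\,u_{n+1}=0.
\end{equation}
Suppose $x_{n-1}+x_n\le1$. Then $u_{n-1}$ and $u_{n+1}$ lie in a closed half-plane through the origin with $u_n$ in its interior, so \eqref{eq:three} has no positive solution. Also $x\notin\Gamma^\circ_\sigma$, because $y_{n-1}\le0$.

Suppose $x_{n-1}+x_n>1$. Then $y\in\R^{n-1}_{>0}$, so by induction there is one choice of $C'$ if $y\in\Gamma^\circ_\rho$, and none otherwise. If $y\in\Gamma^\circ_\rho$, then $1<x_{n-1}+x_n<2$. Hence $u_{n-1}$ and $u_{n+1}$ are independent over $\R$, and the unique real solution of \eqref{eq:three} is
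\[
a=\frac{\sin(\pi x_n)}{\sin(\pi y_{n-1})},\qquad b=\frac{\sin(\pi x_{n-1})}{\sin(\pi y_{n-1})}.
\]
Both numbers are positive exactly when $x_{n-1}<1$ and $x_n<1$. The claim again follows from \eqref{eq:rec}.
\end{proof}

\begin{theorem}[Tiles are preimages of tiles]\label{thm:preimage}
Let $1\le k\le n-2$, let $Z\in\Mat^{>0}_{n,k+2}$, and let $\sigma$ be loopless of type $(k+1,n)$. The following are equivalent: $\sigma$ is a tree permutation; $\Gamma_\sigma$ is a tile; $Z_{\hat\sigma}$ is a tile. When they hold,
\begin{equation}\label{eq:preimage}
Z^\circ_{\hat\sigma}=\{Y\in\W(Z)\mid\alpha(Y)\in\Gamma^\circ_\sigma\}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trees} we may assume that $\sigma$ is a tree permutation. Then $\Gamma_\sigma$ is a tile and $\dim S_{\hat\sigma}=2k$, by Lemma~\ref{lem:cells} and Proposition~\ref{prop:hyp}. By Lemma~\ref{lem:wind}, $Z^\circ_{\hat\sigma}\subseteq\W(Z)$. Let $Y\in\W(Z)$ and $x=\alpha(Y)$. By \eqref{eq:fiber}, a point $C\in S_{\hat\sigma}$ maps to $Y$ exactly when $\sum_j u_j(x)\,|z_j|c_j=0$. Rescaling the columns by the $|z_j|$ is a bijection of $S_{\hat\sigma}$. So by Proposition~\ref{prop:key}, $Y$ has one preimage in $S_{\hat\sigma}$ if $x\in\Gamma^\circ_\sigma$, and none otherwise.
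\end{proof}

\begin{corollary}\label{cor:W}
A generic point of $\Gr_{k,k+2}$ lies in $\Amp(Z)$ if and only if it lies in $\W(Z)$.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{lem:wind}. The other is Corollary~\ref{cor:generic}(2) with \eqref{eq:preimage}.
\end{proof}

\begin{example}
The amplituhedron $\mathcal A_{4,1,2}(Z)$ is a convex quadrilateral on the unit sphere, and $\alpha(Y)$ records the angles under which its sides are seen from an interior point $Y$. These add up to $2\pi$. The point $Y$ lies inside the triangle $Z_1Z_2Z_3$ when $x_3+x_4<1$, and inside $Z_1Z_3Z_4$ when $x_3+x_4>1$. The same two inequalities cut the octahedron $\Delta_{2,4}$ into the pyramids $\Gamma_{3142}$ and $\Gamma_{2413}$. The T-duals $231\underline4$ and $3\underline241$ label the two triangles.
\end{example}

\section{T-duality and positroid tilings}\label{sec:tilings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
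By Theorem~\ref{thm:preimage}, either condition forces $\mathcal C$ to consist of tree permutations, and then every $\Gamma_\sigma$ and every $Z_{\hat\sigma}$ is a tile. It remains to compare disjointness and covering.

$(\Longrightarrow)$ Suppose that the $\Gamma_\sigma$ tile $\Delta_{k+1,n}$, and fix $Z$. The sets $Z^\circ_{\hat\sigma}$ are pairwise disjoint, since by \eqref{eq:preimage} they are preimages of pairwise disjoint sets. Let $Y\in\Amp(Z)$ be generic. Then $Y\in\W(Z)$, and the generic point $\alpha(Y)$ lies in $\Gamma_\sigma$ for some $\sigma\in\mathcal C$. By Corollary~\ref{cor:generic}(1) it lies in $\Gamma^\circ_\sigma$, so $Y\in Z^\circ_{\hat\sigma}$. Generic points are dense in $\Amp(Z)$, so the finitely many closed sets $Z_{\hat\sigma}$ cover it.

$(\Longleftarrow)$ Suppose that the $Z_{\hat\sigma}$ tile $\Amp(Z)$ for all $Z$. Let $x\in\Delta^\circ_{k+1,n}$, and use Lemma~\ref{lem:onto} to choose $Z$ and $Y\in\W(Z)$ with $\alpha(Y)=x$. The point $Y$ lies in at most one of the sets $Z^\circ_{\hat\sigma}$, so by \eqref{eq:preimage} $x$ lies in at most one of the sets $\Gamma^\circ_\sigma$. As these are all contained in $\Delta^\circ_{k+1,n}$, they are pairwise disjoint.

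If $x$ is generic, then $Y\in\Amp(Z)$ by Corollary~\ref{cor:W}. So $Y$ is a limit of points of $Z^\circ_{\hat\sigma}$ for some $\sigma\in\mathcal C$. By \eqref{eq:preimage} and the continuity of $\alpha$, we get $x\in\Gamma_\sigma$. Generic points are dense in $\Delta_{k+1,n}$, so the $\Gamma_\sigma$ cover it.
\end{proof}

\begin{remark}
The second half of the proof uses only the matrices of Lemma~\ref{lem:onto}. So a collection tiles $\Amp(Z)$ for all $Z$ as soon as it does so whenever the rows of $Z$ lie on a rational normal curve. We do not address whether a single $Z$ suffices.
\end{remark}

\section{Sign flips and Eulerian numbers}\label{sec:flips}

The angle map also gives short proofs of two other results of \cite{PSW}. The first was conjectured in \cite{ATT}. Let $1\le k\le n-2$, and normalize twistor coordinates so that $\tw{Y12}>0$.

\begin{corollary}[Sign-flip description; {\cite[Section 5]{PSW}}]
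The amplituhedron $\Amp(Z)$ is the closure of the set of $Y\in\Gr_{k,k+2}$ such that $\tw{Y\,j\,j{+}1}>0$ for all $j\in[n]$ and $\var(\tw{Y12},\dots,\tw{Y1n})=k$.
\end{corollary}

\begin{proof}
Suppose that all $\tw{Y\,j\,j{+}1}$ are positive, and let $x=\alpha(Y)$ have sum $N$. The partial sums $x_{[1,j-1]}$, for $2\le j\le n$, increase from the interval $(0,1)$ to the interval $(N-1,N)$ in steps less than $1$. By \eqref{eq:sine}, the number of sign changes is $N-1$. So the set in question is $\W(Z)$. Generic points are dense both in the open set $\W(Z)$ and in the closed set $\Amp(Z)$, so Corollary~\ref{cor:W} completes the proof.
\end{proof}

\begin{corollary}[Chambers; {\cite[Section 11.2]{PSW}}]
As $Z$ and the generic point $Y\in\Amp(Z)$ vary, the number of sign vectors taken by $(\tw{Yab})_{1\le a<b\le n}$ is the Eulerian number that counts permutations of $[n-1]$ with $k$ descents.
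\end{corollary}

\begin{proof}
By Lemma~\ref{lem:onto} and Corollary~\ref{cor:W}, $x=\alpha(Y)$ runs over all generic points of $\Delta_{k+1,n}$. By \eqref{eq:sine}, the signs record the parities of the integers $\lfloor x_{[a,b-1]}\rfloor$. The parities determine these integers, which start at $0$ for $b=a+1$ and grow by $0$ or $1$ as $b$ increases. The rest is Stanley's count \cite{Sta} (see also \cite{LP}). Knowing the integers is the same as knowing the relative order of the fractional parts of $x_{[1,1]},\dots,x_{[1,n-1]}$. The orders that occur are those with $k$ descents, since the number of descents is $\lfloor x_{[1,n-1]}\rfloor$.
\end{proof}

\appendix
\section{Plabic graphs and bridges}\label{app}

A \emph{plabic graph} is a planar graph in a disk, with boundary vertices $1,\dots,n$ of degree one in clockwise order and with internal vertices colored black or white. Every component meets the boundary. The only internal leaves allowed are \emph{lollipops}, which are attached directly to boundary vertices. The \emph{trip} from a boundary vertex turns maximally left at white vertices and maximally right at black ones until it returns to the boundary. The endpoints of the trips define the \emph{trip permutation}. It does not change if we delete a vertex of degree two, or split a vertex into two adjacent vertices of the same color.

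\begin{theorem}[\cite{Pos}]\label{thm:plabic}
Every decorated permutation $\sigma$ is the trip permutation of a plabic graph with $\dim S_\sigma+1$ faces, namely of any reduced plabic graph representing $S_\sigma$.
\end{theorem}

Let $s_j$ be the permutation of $\Z$ that swaps $j+ln$ and $j+1+ln$ for all $l\in\Z$. Column operations below are performed periodically, with $c_{j+n}=(-1)^{k-1}c_j$. Part (1) of the next statement is immediate from the definition of $f_C$, and (3) is (2) with the order of the columns reversed.

\begin{proposition}[Lollipops and bridges; {\cite[Section 7]{Lam}}]\label{prop:bridge}
Let $\rho$ be a decorated permutation of $[n-1]$, and let $f$ be a bounded affine permutation of type $(k,n)$.
\begin{enumerate}
\item The maps $C\mapsto(C\ \ 0)$ and $C\mapsto\left(\begin{smallmatrix}C&0\\0&1\end{smallmatrix}\right)$ are bijections from $S_\rho$ to $S_{\rho\,\underline n}$ and to $S_{\rho\,\overline n}$, respectively.
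\item If $f(j)>f(j+1)$, then adding $t$ times column $j$ to column $j+1$ is a bijection $S_f\times\R_{>0}\to S_{fs_j}$.
\item If $f^{-1}(j)>f^{-1}(j+1)$, then adding $t$ times column $j+1$ to column $j$ is a bijection $S_f\times\R_{>0}\to S_{s_jf}$.
\end{enumerate}
\end{proposition}

\end{document}
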